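\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}

\begin{document}
\title[Inertial manifolds for the 2D HNSE: a short proof]{A short construction of inertial manifolds for the two-dimensional hyperviscous Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Guo's theorem that the prepared form of the hyperviscous Navier-Stokes equations
\begin{equation*}
\partial_t u+\nu(-\Delta)^{\beta}u+(u\cdot\nabla)u+\nabla p=f,\quad \nabla\cdot u=0,\quad\text{on }\mathbb T^2,
\end{equation*}
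has an inertial manifold when $\beta>\frac{17}{12}$. The spatial averaging principle and the sparse annuli of the original proof are replaced by the Cauchy-Schwarz inequality and one lattice sum, which is small on average over the position of the spectral cut. The same proof works for every $\beta>\frac54$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

An inertial manifold (IM) reduces the long-time dynamics of a dissipative PDE to finitely many ODEs. Whether the Navier-Stokes equations (NSE) have one is an old question, and a natural way to approach it is to ask how much extra dissipation is enough. We therefore study the hyperviscous Navier-Stokes equations (HNSE)
\begin{equation}\label{HNSE}
\partial_t u+\nu(-\Delta)^{\beta}u+(u\cdot\nabla)u+\nabla p=f,\quad \nabla\cdot u=0,\quad\text{on }\mathbb T^2=[0,2\pi]^2,
\end{equation}
where $\nu>0$ and $\beta\ge1$.

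For $\beta\ge\frac32$, an IM was obtained by Gal and Guo \cite{GG}. In that range the spectral gap condition holds, at the endpoint because of the large gaps between sums of two squares \cite{Richards}. Guo \cite{Guo} passed below this threshold and reached $\beta>\frac{17}{12}$. That proof finds annuli in which lattice points are far apart, and deduces a spatial averaging estimate for the derivative of the nonlinearity. It then derives a cone inequality by estimating the interactions of low, intermediate and high modes separately. Finally, it quotes a general existence theorem.

Our proof treats all modes at once. Cut the spectrum of $-\Delta$ at a half-integer $\lambda$, and weight the mode $n$ by $d_n=\nu\big||n|^{2\beta}-\lambda^\beta\big|$. By the Cauchy-Schwarz inequality, the linear part of the equation dominates the nonlinear part as soon as an explicit sum $\Gamma(\lambda)$ is small. Interchanging two summations shows that $\sum_\lambda\Gamma(\lambda)/\lambda<\infty$. Since the harmonic series diverges, a good cut exists. No intermediate modes, annuli or derivatives of the nonlinearity appear, and the exponents $\beta\ge\frac32$ need no separate argument. We also construct the manifold in full. Beyond linear parabolic theory, only the fixed point theorems of Banach and Brouwer are quoted.

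\subsection{The literature}

IMs were introduced by Foias, Sell and Temam \cite{FST}, who worked under a spectral gap condition. Mallet-Paret and Sell \cite{MS} devised spatial averaging to do without it. Zelik \cite{Zelik} simplified their method, which was developed further in \cite{KZ,Kostianko,GG,KLSZ}. The mode-by-mode truncation that defines the prepared equation is due to Kostianko \cite{Kostianko}. So is the observation that the Navier-Stokes nonlinearity has zero spatial average, which appears below as the absence of diagonal terms in \eqref{kernel}. The same paper gives a Perron-type alternative to the cone argument, still based on intermediate modes.

Subsection \ref{sec-abstract} is a streamlined version of a known construction, and we claim no new idea there. Cones and squeezing go back to \cite{FNST,MS}, and the approach through monotone quadratic forms and boundary value problems in time is that of \cite{Romanov,Zelik,KZ}. Our averaging over $\lambda$ descends from the pigeonhole selection of annuli in \cite{MS,GI,Guo}. The sum $\Gamma(\lambda)$ is the squared Hilbert-Schmidt norm of a matrix weighted on both sides, as in the Birman-Schwinger method for Schr\"odinger operators. To our knowledge, what is new is the use of this averaged norm in place of spatial averaging, together with the resulting range $\beta>\frac54$.

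\section{The main result}

The phase space $\HH$ consists of the real, divergence-free, mean-zero vector fields in $(L^2(\mathbb T^2))^2$. The Fourier indices $n,\ell,j$ always run over $\mathbb Z^2\setminus\{0\}$. For $u=\sum_n\hat u_ne^{in\cdot x}$ we put
\[
\|u\|_{H^s}^2=\sum_n|n|^{2s}|\hat u_n|^2,\qquad \|u\|=\|u\|_{H^0},
\]
and $H^s$ is the corresponding space of divergence-free fields. The Stokes operator $A$ multiplies $\hat u_n$ by $|n|^2$. Let $P_N$ be the orthogonal projection onto its first $N$ eigenfunctions, and let $Q_N=I-P_N$. We use the same notion of IM as \cite{Guo}.

\begin{definition}\label{defman}
A set $\mathcal M\subset\HH$ is an \emph{inertial manifold} for a semigroup $S(t)$ on $\HH$ if:
\begin{enumerate}
\item $S(t)\mathcal M=\mathcal M$ for every $t\ge0$;
\item $\mathcal M=\{\xi+\Phi(\xi):\xi\in P_N\HH\}$ for some $N$ and some Lipschitz map $\Phi:P_N\HH\to Q_N\HH$;
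\item there are $C,\alpha>0$ such that each $u_0\in\HH$ admits a point $v_0\in\mathcal M$ with
\[
\|S(t)u_0-S(t)v_0\|\le Ce^{-\alpha t}\|u_0-v_0\|\quad\text{for all }t\ge0.
\]
\end{enumerate}
\end{definition}

The prepared equation \eqref{prepared}, defined in Subsection \ref{sec-prepared}, is obtained by truncating the nonlinearity of \eqref{HNSE} outside the ball of radius $\rho$ in $H^r$.

\begin{theorem}\label{main}
Let $\beta>\frac54$, $\nu>0$ and $f\in\HH$. For every $r>2$ and $\rho>0$, the prepared equation \eqref{prepared} has an inertial manifold in the sense of Definition \ref{defman}. Moreover, $\Phi$ has Lipschitz constant at most $1$, and tracking holds with $C=2$.
\end{theorem}

\begin{remark}
The main theorem of \cite{Guo} is the special case in which $\beta>\frac{17}{12}$, $f\in H^{1/6}$, $r=3+\epsilon$ with $\epsilon=2\beta-\frac{17}{6}$, and $\rho$ is the radius of an absorbing ball of \eqref{HNSE} in $H^{3+\epsilon}$. The absorbing ball serves to identify the long-time dynamics of \eqref{HNSE} with dynamics of \eqref{prepared}. Since $\rho$ is arbitrary in Theorem \ref{main}, it plays no part in our proof.
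\end{remark}

\section{The proof of the main result}

\subsection{An abstract model}\label{sec-abstract}

Let $\beta\ge1$ and $f\in\HH$, and consider
\begin{equation}\label{model}
\partial_tu+\nu A^\beta u+G(u)=f,
\end{equation}
where $G:\HH\to\HH$ has bounded range and is globally Lipschitz as a map from $\HH$ to $H^{-1}$. The norm of $e^{-t\nu A^\beta}:H^{-1}\to\HH$ is at most $Ct^{-1/(2\beta)}$, which is integrable at $t=0$. Hence the contraction principle, applied to Duhamel's formula, gives a unique solution $S(t)u_0$ in $C([0,\infty);\HH)$, depending continuously on $u_0\in\HH$. As $f-G(u)$ is bounded in $\HH$, linear theory gives $u\in L^2(0,T;H^\beta)$ and $\partial_tu\in L^2(0,T;H^{-\beta})$ for all $T>0$. This justifies the energy identity used below.

For $\lambda\in\Lambda=\{\frac32,\frac52,\frac72,\dots\}$, set
\[
\alpha=\nu\lambda^\beta,\qquad d_n=\big|\nu|n|^{2\beta}-\alpha\big|>0.
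\]
Let $P$ be the projection onto the modes with $|n|^2<\lambda$, and let $Q=I-P$. Thus $P=P_N$ for some $N$. We say that $\lambda$ is a \emph{good cut} if, for all $u_1,u_2\in\HH$,
\begin{equation}\label{good}
\sum_n|\hat g_n||\hat v_n|\le\frac12\sum_nd_n|\hat v_n|^2,
\quad\text{where } v=u_1-u_2,\ \ g=G(u_1)-G(u_2).
\end{equation}

\begin{lemma}\label{squeeze}
Let $\lambda$ be a good cut, and let $v$ be the difference of two solutions of \eqref{model} on $[t_0,t_1]$. If $\|Pv(t_1)\|\le\|Qv(t_1)\|$, then
\[
\|v(t)\|\le2e^{-\alpha(t-t_0)}\|Qv(t_0)\|\quad\text{for }t_0\le t\le t_1.
\]
\end{lemma}

\begin{proof}
For $a\in\{1,2\}$, put $E_a(t)=e^{2\alpha t}\big(a\|Qv\|^2-\|Pv\|^2\big)$. Pairing the equation $\partial_tv+\nu A^\beta v+g=0$ with $aQv-Pv$ gives, for almost every $t$,
\[
\tfrac12e^{-2\alpha t}E_a'
=-a\sum_{|n|^2>\lambda}d_n|\hat v_n|^2-\sum_{|n|^2<\lambda}d_n|\hat v_n|^2-(g,aQv-Pv).
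\]
The last term is at most $2\sum_n|\hat g_n||\hat v_n|$ in absolute value, so $E_a$ is nonincreasing by \eqref{good}. In particular $E_1(t)\ge E_1(t_1)\ge0$, and therefore
\[
e^{2\alpha t}\|v(t)\|^2=2E_2(t)-3E_1(t)\le2E_2(t_0)\le4e^{2\alpha t_0}\|Qv(t_0)\|^2.\qedhere
\]
\end{proof}

\begin{corollary}\label{manifold}
If there is a good cut, then \eqref{model} has an inertial manifold, with $\operatorname{Lip}\Phi\le1$ and $C=2$.
\end{corollary}

\begin{proof}
Put $K=\alpha^{-1}\sup_{u\in\HH}\|f-G(u)\|$, and define
\[
\mathcal M=\big\{u(0):\ u\text{ solves \eqref{model} on }\mathbb R\text{ and }\|Qu(t)\|\le K\text{ for all }t\in\mathbb R\big\}.
\]
This class of solutions is invariant under time shifts, so $S(t)\mathcal M=\mathcal M$.

\emph{Step 1: $\mathcal M$ is a Lipschitz graph.} Let $v$ be the difference of two solutions in this class. If $\|Pv(0)\|\le\|Qv(0)\|$, then Lemma \ref{squeeze} gives $\|v(0)\|\le4Ke^{\alpha t_0}$ for every $t_0<0$, so $v(0)=0$. Hence $\|Qv(0)\|\le\|Pv(0)\|$ in all cases, and $\mathcal M$ is the graph of a $1$-Lipschitz map $\Phi$ on $P\mathcal M$.

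\emph{Step 2: $P\mathcal M=P\HH$.} Fix $\xi\in P\HH$ and $T>0$. By Duhamel's formula,
\[
PS(T)\eta=e^{-T\nu A^\beta}\eta+R(\eta)\quad\text{for }\eta\in P\HH,
\]
where $R$ is continuous and has bounded range. The space $P\HH$ is finite-dimensional, so the map $\eta\mapsto e^{T\nu A^\beta}(\xi-R(\eta))$ has a fixed point $\eta$ by Brouwer's theorem. The solution $u^T(t)=S(t+T)\eta$ satisfies $Pu^T(0)=\xi$ and $Qu^T(-T)=0$. Since $\|e^{-t\nu A^\beta}Q\|\le e^{-\alpha t}$, Duhamel's formula also gives $\|Qu^T(t)\|\le K$ for $t\ge-T$.

If $T'>T$, then $P(u^T-u^{T'})(0)=0$, and Lemma \ref{squeeze} yields
\[
\|u^T(t)-u^{T'}(t)\|\le2Ke^{-\alpha(t+T)}\quad\text{for }-T\le t\le0.
\]
Thus $u^T(t)$ converges as $T\to\infty$ for each $t\le0$. By continuity of the maps $S(t)$, it converges for all $t\in\mathbb R$, and the limit $u$ is a solution. It satisfies $\|Qu(t)\|\le K$ and $Pu(0)=\xi$, as required.

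\emph{Step 3: tracking.} Let $u_0\in\HH$ and $T\in\mathbb N$. By Step 2 and invariance, there is $v^T\in\mathcal M$ with $PS(T)v^T=PS(T)u_0$. Lemma \ref{squeeze} gives
\begin{equation}\label{track}
\|S(t)u_0-S(t)v^T\|\le2e^{-\alpha t}\|Q(u_0-v^T)\|\quad\text{for }0\le t\le T.
\end{equation}
At $t=0$ this shows that $\|u_0-v^T\|\le2(\|u_0\|+K)$. Hence $Pv^T$ converges along a subsequence, and along it $v^T=Pv^T+\Phi(Pv^T)$ tends to some $v_0\in\mathcal M$. Passing to the limit in \eqref{track} for each fixed $t$ proves property (3) with $C=2$.
\end{proof}

\subsection{An averaged sum over lattice points}

For $r>2$ and $\lambda\in\Lambda$, define
\[
\Gamma(\lambda)=\sum_{n\ne\ell}\frac{|n|^2}{|n-\ell|^{2r}\,d_n\,d_\ell},
\]
where the sum is over both $n$ and $\ell$. Recall that the weights $d_n$ depend on $\lambda$.

\begin{lemma}\label{lattice}
If $\beta>\frac54$ and $r>2$, then $\sum_{\lambda\in\Lambda}\Gamma(\lambda)/\lambda<\infty$. Consequently, $\liminf_{\lambda\to\infty}\Gamma(\lambda)=0$.
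\end{lemma}

\begin{proof}
Constants $C$ depend only on $\nu$, $\beta$ and $r$. Put
\[
x_n=\big||n|^2-\lambda\big|\ge\tfrac12,\qquad \sigma=\max\{3-2\beta,0\}<\tfrac12.
\]
For $a\ge b>0$ we have $a^\beta-b^\beta\ge a^{\beta-1}(a-b)$. Hence $d_n\ge\nu|n|^{2\beta-2}x_n$, and so $|n|/d_n\le|n|^\sigma/(\nu x_n)$.

Write $j=\ell-n$. Since $|n|,|\ell|,|j|\ge1$, the triangle inequality gives $|n|\le2|j||\ell|$ and $|\ell|\le2|j||n|$. By the first of these bounds,
\[
\Gamma(\lambda)\le C\sum_{n\ne\ell}|j|^{1-2r}\,\frac{|n|^\sigma|\ell|^\sigma}{x_nx_\ell}.
\]
This sum is symmetric in $n$ and $\ell$, so at the cost of a factor $2$ we may keep only the pairs with $x_n\le x_\ell$. For such pairs,
\[
1+\big|2n\cdot j+|j|^2\big|=1+\big||\ell|^2-|n|^2\big|\le1+x_n+x_\ell\le4x_\ell.
\]
Using also $|\ell|^\sigma\le2|j||n|^\sigma$, we obtain
\begin{equation}\label{onepole}
\Gamma(\lambda)\le C\sum_j|j|^{2-2r}\sum_n\frac{|n|^{2\sigma}}{x_n\big(1+\big|2n\cdot j+|j|^2\big|\big)}.
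\end{equation}

On the right, only $x_n$ depends on $\lambda$. For an integer $a\ge1$,
\[
\sum_{\lambda\in\Lambda}\frac1{\lambda|a-\lambda|}
\le\frac1a\sum_{\lambda<2a}\Big(\frac1\lambda+\frac1{|a-\lambda|}\Big)+\sum_{\lambda>2a}\frac2{\lambda^2}
\le\frac{C\log(2a)}{a}.
\]
Taking $a=|n|^2$, we deduce from \eqref{onepole} that
\begin{equation}\label{averaged}
\sum_{\lambda\in\Lambda}\frac{\Gamma(\lambda)}\lambda
\le C\sum_j|j|^{2-2r}\sum_n\frac{|n|^{2\sigma-2}\log(2|n|)}{1+\big|2n\cdot j+|j|^2\big|}.
\end{equation}

Fix $j$, say with $j_1\ne0$, and consider the points with $2^{k-1}\le|n|<2^k$, where $k\ge1$. Each coordinate of $n$ takes fewer than $2^{k+1}$ values. When $n_2$ is fixed, different $n_1$ give different integers $2n\cdot j+|j|^2$, so the reciprocals of the denominators in \eqref{averaged} add up to at most $Ck$. The numerators are at most $Ck\,2^{(2\sigma-2)k}$. Summing over $n_2$ and $k$, we see that the inner sum in \eqref{averaged} is at most
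\[
C\sum_{k\ge1}k^2\,2^{(2\sigma-1)k}<\infty,
\]
uniformly in $j$. The outer sum converges because $2r-2>2$. The second assertion follows since $\sum_{\lambda\in\Lambda}1/\lambda=\infty$.
\end{proof}

\subsection{The prepared equation}\label{sec-prepared}

Let $\Pi_n$ be the orthogonal projection of $\mathbb C^2$ onto $n^\perp$. The Leray projector $P_\sigma$ acts on the $n$-th Fourier coefficient by $\Pi_n$, and we write $B(w,z)=P_\sigma((w\cdot\nabla)z)$.

As in \cite{Kostianko,Guo}, fix $\theta\in C_0^\infty(\mathbb C)$ with $|\theta|\le2$ and $\theta(\zeta)=\zeta$ for $|\zeta|\le1$. It is understood that $\theta$ commutes with complex conjugation, so that the truncation preserves real fields. Let $L$ be the Lipschitz constant of $\theta$, and let $\theta$ act componentwise on $\mathbb C^2$. Given $r>2$ and $\rho>0$, define $W:\HH\to\HH$ by
\[
W(u)=\sum_n\frac\rho{|n|^r}\,\Pi_n\,\theta\Big(\frac{|n|^r\hat u_n}\rho\Big)e^{in\cdot x}.
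\]
The \emph{prepared equation} is
\begin{equation}\label{prepared}
\partial_tu+\nu A^\beta u+B(W(u),W(u))=f.
\end{equation}
If $\|u\|_{H^r}\le\rho$, then $W(u)=u$, so \eqref{prepared} agrees with \eqref{HNSE} on that ball.

\begin{lemma}\label{nonlinear}
The map $G(u)=B(W(u),W(u))$ has bounded range in $\HH$ and is globally Lipschitz from $\HH$ to $H^{-1}$. With $v=u_1-u_2$ and $g=G(u_1)-G(u_2)$,
\begin{equation}\label{kernel}
|\hat g_n|\le6\rho L\,|n|\sum_{\ell:\,\ell\ne n}\frac{|\hat v_\ell|}{|n-\ell|^r}.
\end{equation}
\end{lemma}

\begin{proof}
Let $w_1=W(u_1)$ and $w_2=W(u_2)$. The definition of $W$ shows that
\begin{equation}\label{W}
|\hat w_{1,n}|,\,|\hat w_{2,n}|\le3\rho|n|^{-r},\qquad|\hat w_{1,n}-\hat w_{2,n}|\le L|\hat v_n|.
\end{equation}
Since $r>2$, the first bound controls $\|w_1\|_{L^\infty}$ and $\|w_1\|_{H^1}$ uniformly in $u_1$. Hence $G$ has bounded range in $\HH$.

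A field $w\in\HH$ has no zero mode and satisfies $\hat w_{n-\ell}\cdot(n-\ell)=0$. Therefore
\[
\big|\widehat{B(w,z)}_n\big|=\Big|\Pi_n\sum_{\ell:\,\ell\ne n}(\hat w_{n-\ell}\cdot n)\,\hat z_\ell\Big|
\le|n|\sum_{\ell:\,\ell\ne n}|\hat w_{n-\ell}||\hat z_\ell|.
\]
The last expression is symmetric in $w$ and $z$. Applying this bound and \eqref{W} to
\[
g=B(w_1-w_2,w_1)+B(w_2,w_1-w_2)
\]
gives \eqref{kernel}. Finally, \eqref{kernel} and Young's convolution inequality give $\|g\|_{H^{-1}}\le6\rho L\big(\sum_j|j|^{-r}\big)\|v\|$.
\end{proof}

\subsection{Verification of the good cut condition}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{nonlinear}, equation \eqref{prepared} has the form \eqref{model}. By \eqref{kernel} and the Cauchy-Schwarz inequality in the pair $(n,\ell)$,
\begin{align*}
\sum_n|\hat g_n||\hat v_n|
&\le6\rho L\sum_{n\ne\ell}\frac{|n|}{|n-\ell|^r\sqrt{d_nd_\ell}}\,\big(\sqrt{d_n}\,|\hat v_n|\big)\big(\sqrt{d_\ell}\,|\hat v_\ell|\big)\\
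&\le6\rho L\,\Gamma(\lambda)^{1/2}\sum_nd_n|\hat v_n|^2.
\end{align*}
Lemma \ref{lattice} provides $\lambda\in\Lambda$ with $\Gamma(\lambda)\le(12\rho L)^{-2}$. This $\lambda$ is a good cut, and Corollary \ref{manifold} completes the proof.
\end{proof}

\section{Discussion}

The argument succeeds without a spectral gap because $\Gamma(\lambda)$ has no diagonal terms. A single mode close to the circle $|n|^2=\lambda$ is harmless. Trouble requires two distinct nearby modes that are both close to it, and for most $\lambda$ this does not happen. Spatial averaging expresses this fact through an annulus of fixed width and a fixed separation distance. The sum $\Gamma(\lambda)$ instead gives each pair its own weight, which removes the case analysis and also lowers the exponent.

The value $\frac54$ is the limit of Lemma \ref{lattice}. To see this, we use the lattice points of Bambah and Chowla \cite{BC}, as in \cite{GI}. Given $\lambda\in\Lambda$, let
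\[
m=\lfloor\sqrt\lambda\rfloor,\qquad h=\lfloor\sqrt{\lambda-m^2}\rfloor,\qquad n=(h,m),\qquad\ell=(h+1,m).
\]
Then $|n|^2<\lambda<|\ell|^2$ and $|\ell|^2-|n|^2=2h+1\le C\lambda^{1/4}$, so $d_n,d_\ell\le C\lambda^{\beta-3/4}$. This pair alone gives $\Gamma(\lambda)\ge c\lambda^{5/2-2\beta}$ for some $c>0$. Thus $\Gamma$ stays away from zero when $\beta\le\frac54$. This limits our estimate, and does not show that IMs fail to exist in that range.

In particular, we obtain nothing for the NSE themselves. The preprint \cite{LS} announces an IM for $\beta=1$, on the basis of a Lipschitz bound from $\HH$ to $\HH$ for a similarly truncated nonlinearity. Such a bound is not available. For $w=(\sin x_2,0)$ and $z=(0,\cos mx_1)$, the norm of $B(w,z)+B(z,w)$ grows like $m\|z\|$, and the truncation does not affect small multiples of these fields. The factor $|n|$ in \eqref{kernel} reflects this loss of a derivative, and it remains the obstacle at $\beta=1$.

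\end{document}
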